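\documentclass[12pt]{article}

\usepackage{times}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Cub}{\mathsf{Cube}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\essalg}{\mathsf{ess\,alg}}
\newcommand{\regessalg}{\mathsf{reg\,ess\,alg}}

\title{\bf MATRIX CONDITIONS IMPLYING THE MAL'TSEV PROPERTY:\\ A DIRECT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Hoefnagel et Jacqmin ont montr\'e que les vari\'et\'es suffisent pour tester si une condition matricielle entra\^ine la propri\'et\'e de Mal'tsev ou, plus g\'en\'eralement, celle associ\'ee aux termes cubiques. Nous red\'emontrons leurs deux th\'eor\`emes \`a partir des d\'efinitions, en appliquant chaque fois la condition matricielle \`a une seule relation explicite.\\
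{\bf Abstract.} Hoefnagel and Jacqmin showed that varieties suffice to test whether a matrix condition forces the Mal'tsev property or, more generally, a cube term property. We reprove their two theorems from the definitions, each time by applying the matrix condition to one explicit relation. No decision algorithm, embedding theorem or axiom of universes is needed.
\end{quote}

\section*{Introduction}

An \emph{extended matrix of variables}
\begin{equation}\label{equ matrix}
M=\left[\begin{array}{ccc|ccc}
x_{11} & \cdots & x_{1m} & y_{11} & \cdots & y_{1m'}\\
\vdots & & \vdots & \vdots & & \vdots\\
x_{n1} & \cdots & x_{nm} & y_{n1} & \cdots & y_{nm'}
\end{array}\right]
\end{equation}
can be read in two ways. Its rows prescribe linear identities for $m$-ary operations $p_1,\dots,p_{m'}$. Its columns prescribe a property of $n$-ary relations, called \emph{$M$-closedness}: if the left columns lie in the relation, then so do the right ones, for suitable values of the remaining variables. Z.~Janelidze~\cite{J1,J5} proved that the two readings impose the same condition on a variety. The second one is meaningful in every regular category, and even in every finitely complete category if $M$ is \emph{simple}, that is, if it has one right column and no remaining variables. For instance, the simple matrix
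$$\Cub_2=\left[\begin{array}{ccc|c}
x_1 & x_2 & x_2 & x_1\\
x_2 & x_1 & x_2 & x_1
\end{array}\right]$$
defines the Mal'tsev categories of~\cite{CPP}. It is the first in a sequence of matrices $\Cub_d$, for $d\geqslant 2$, whose rows define the $d$-cube terms of~\cite{BIMMVW}.

An implication between matrix conditions may hold for varieties and fail for finitely complete categories~\cite{HJJ}. In~\cite{HJ}, Hoefnagel and Jacqmin discovered that this never happens when the conclusion is $\Cub_d$. If a matrix $M$ implies $\Cub_d$ for varieties, then it does so for finitely complete categories when $M$ is simple (their Theorem~2.3), and for regular categories when $M$ is arbitrary (their Theorem~2.7). In both cases, the implication amounts to the absence of a certain two-element algebra.

Their proofs rest on several earlier theories. Both use results of Opr\v{s}al~\cite{Oprsal} on colourings of linear varieties. The first also uses the algorithm of~\cite{HJJ} for implications between simple matrices, the characterization of trivial matrices from the same paper, and a theorem of~\cite{J2} for the pointed case. The second uses the description by partial terms of regular essentially algebraic categories with $M$-closed relations, and reaches all regular categories through an embedding theorem; these two results come from~\cite{Jacqmin}, and the last step assumes the axiom of universes. Implications between simple matrices were later described by partial terms in~\cite{HJ2}, again on the basis of the algorithm and of an embedding theorem. We are not aware of an earlier proof of the two theorems which avoids these tools.

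We prove both theorems here, with all their equivalent conditions, using only finite limits and the elementary properties of regular epimorphisms. The main point concerns the regular case. In~\cite{HJ}, terms are needed as a supply of operations which preserve a given relation~$T$. However, only the values of these operations on two elements matter, and the finite tables of values which preserve $T$ form an object of the category, constructed as a finite limit. We apply $M$-closedness to a relation on such an object. This produces tables which preserve $T$ by construction and which satisfy the identities of~$M$, and the two-element algebra is read off from them. As by-products, the axiom of universes disappears, and the results of~\cite{HJ} on pointed categories and on conjunctions extend from simple to arbitrary matrices.

Several ideas in the argument are borrowed. The two-element criterion is the one which~\cite{HJ} draws from~\cite{Oprsal}; see also the crosses of Kearnes and Szendrei~\cite{KS}. The transport of linear identities along a retraction is a device of Barto, Opr\v{s}al and Pinsker~\cite{BOP}, and our objects of tables are internal versions of their pp-powers. The particular retraction we use is applied to partial terms in~\cite{HJ}. The tables we obtain are akin to the approximate operations of Bourn and Janelidze~\cite{BJ,J6}. For simple matrices, we use a monotone variant of a Boolean function from~\cite{HJ}, together with Janelidze's way of interpreting the rows independently by passing to a product~\cite{J1}.

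Section~\ref{section preliminaries} fixes the definitions and the notation. Section~\ref{section main results} treats first simple matrices (Theorem~\ref{theorem simple}) and then general ones (Theorem~\ref{theorem general}). Neither of these theorems is used in the proof of the other.

\section{Preliminaries}\label{section preliminaries}

Varieties are finitary and one-sorted, and a category is \emph{pointed} if it has a zero object. For a relation $R\rightarrowtail A^n$ and an object $X$ in a finitely complete category~$\CC$, we write $R(X)\subseteq\CC(X,A)^n$ for the set of tuples whose induced morphism $X\to A^n$ factors through~$R$. We take for granted the following standard facts about regular categories~\cite{BGV}.
\begin{enumerate}[label=(R\arabic*), ref=(R\arabic*), leftmargin=*]
\item\label{R1} Each morphism is a regular epimorphism followed by a monomorphism. Regular epimorphisms are stable under pullbacks, composition and finite products. If a composite $hv$ is a regular epimorphism, so is~$h$.
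\item\label{R2} If $e$ is a regular epimorphism and $ve$ factors through a monomorphism, then $v$ factors through that monomorphism.
\end{enumerate}

\subsection*{Matrix conditions}

An \emph{extended matrix} consists of integers $n\geqslant 1$, $m,m'\geqslant 0$ and $k\geqslant l\geqslant 0$ and of an array~(\ref{equ matrix}) with $x_{ij}\in\{x_1,\dots,x_l\}$ and $y_{ij}\in\{x_1,\dots,x_k\}$. Let $R\rightarrowtail A^n$ be a relation in a regular category~$\CC$. Pulling back $R^m$ and~$R^{m'}$, one forms the subobject $P\rightarrowtail A^l$ of those assignments of the variables which send all left columns into~$R$, and the subobject $Q\rightarrowtail A^k$ of those which send all right columns into~$R$. The relation $R$ is \emph{$M$-closed} if the projection
$$h\colon P\times_{A^l}Q\longrightarrow P$$
is a regular epimorphism, where $Q$ maps to $A^l$ by its first $l$ coordinates. We shall use this definition in the following form.
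\begin{itemize}
\item[$(\ast)$] If $f\colon\{x_1,\dots,x_l\}\to\CC(X,A)$ sends every left column into $R(X)$, then there are a regular epimorphism $e\colon Y\to X$ and a function $g\colon\{x_1,\dots,x_k\}\to\CC(Y,A)$ which sends every right column into $R(Y)$ and satisfies $g(x_a)=f(x_a)e$ for $a\leqslant l$.
\end{itemize}
To obtain $(\ast)$, pull $h$ back along the morphism $X\to P$ given by~$f$. Conversely, $(\ast)$ applied to $P\rightarrowtail A^l$ yields a regular epimorphism which factors through~$h$. The category $\CC$ \emph{has $M$-closed relations} if all its relations $R\rightarrowtail A^n$ are $M$-closed.

The variety $\VV_M$ has $m$-ary operations $p_1,\dots,p_{m'}$ and $l$-ary operations $q_1,\dots,q_{k-l}$. Writing $\overline{x_a}$ for the term $x_a$ if $a\leqslant l$ and for the term $q_{a-l}(x_1,\dots,x_l)$ if $a>l$, its axioms are
\begin{equation}\label{equ identities}
p_j(x_{i1},\dots,x_{im})=\overline{y_{ij}}\qquad(1\leqslant i\leqslant n,\ 1\leqslant j\leqslant m').
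\end{equation}
Any variety with operations satisfying~(\ref{equ identities}) has $M$-closed relations. Indeed, extend an assignment in $P$ by giving $x_a$ the value of~$\overline{x_a}$. The $j$-th right column is then the result of applying $p_j$ to the left columns, so it lies in the subalgebra~$R$. Hence $h$ is surjective.

\subsection*{Simple matrix conditions}

The matrix $M$ is \emph{simple} if $m'=1$ and $k=l$, and we then write $y_i$ for~$y_{i1}$. By~\ref{R2}, condition~$(\ast)$ now says that every $f$ sending the left columns into $R(X)$ also sends the right column into $R(X)$. This serves as the definition of $M$-closedness in any finitely complete category.

\begin{example}
For $d\geqslant 2$, the simple matrix $\Cub_d$ has $d$ rows and two variables. Its right column is $(x_1,\dots,x_1)$, and its left columns are the other $2^d-1$ elements of $\{x_1,x_2\}^d$. Having $\Cub_2$-closed relations is the Mal'tsev property (see~\cite{J1,HJ}).
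\end{example}

For a collection $\C$ of categories, $M\Rightarrow_\C\Cub_d$ means that the members of $\C$ with $M$-closed relations all have $\Cub_d$-closed relations. Ten collections occur in~\cite{HJ}: those of finitely complete categories~($\lex$), regular categories~($\reg$), varieties~($\alg$), essentially algebraic (i.e., locally presentable) categories~($\essalg$) and regular essentially algebraic categories~($\regessalg$), and their pointed versions, marked with a subscript~$\ast$. All that matters here is that each of them lies between $\alg_\ast$ and~$\lex$, and that $\alg$ and $\regessalg$ are contained in~$\reg$.

\subsection*{The two-element structure}

From now on, we fix an integer $d\geqslant 2$. A \emph{structure} is a set with a $d$-ary relation, and a \emph{homomorphism} is a function sending related tuples to related tuples. We reserve the symbol $\circ$ for the composition of such functions. Let
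$$\two=(\{0,1\},R_d),\qquad\text{where } R_d=\{0,1\}^d\setminus\{(0,\dots,0)\}.$$
In the power $\two^s$, for $s\geqslant 0$, a tuple $(b^1,\dots,b^d)$ is related when $(b^1_j,\dots,b^d_j)\in R_d$ for all $j\in\{1,\dots,s\}$. The homomorphisms $\two^s\to\two$ are thus the $s$-ary operations preserving~$R_d$. By a \emph{$d$-obstruction for~$M$}, we mean an algebra of $\VV_M$ on the set $\{0,1\}$ whose basic operations all preserve~$R_d$.

A relation $T\rightarrowtail A^d$ in a finitely complete category gives a structure
$$\bA(X)=(\CC(X,A),T(X))$$
for each object~$X$, and a homomorphism $e^\ast\colon\bA(X)\to\bA(Y)$, $v\mapsto ve$, for each morphism $e\colon Y\to X$. Renaming $x_1,x_2$ as $0,1$, we see that $T$ is $\Cub_d$-closed exactly when
\begin{equation}\label{equ cube}
(\alpha(0),\dots,\alpha(0))\in T(X)
\end{equation}
for every object $X$ and every homomorphism $\alpha\colon\two\to\bA(X)$.

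\section{Main results}\label{section main results}

One implication is common to the two theorems.

\begin{proposition}\label{proposition pointed}
If an extended matrix $M$ satisfies $M\Rightarrow_{\alg_\ast}\Cub_d$, then there is no $d$-obstruction for~$M$.
\end{proposition}

\begin{proof}
Add to $\VV_M$ a constant $c$ and the axiom $\omega(c,\dots,c)=c$ for each basic operation~$\omega$. The resulting variety $\VV$ is pointed and has $M$-closed relations. In a $d$-obstruction, each basic operation satisfies $\omega(1,\dots,1)=1$, because $(1,\dots,1)$ is the only constant tuple in~$R_d$. With $c=1$, a $d$-obstruction would therefore be an algebra of~$\VV$, and $R_d$ a subalgebra of its $d$-th power. But the assignment $x_1\mapsto 0$, $x_2\mapsto 1$ shows that $R_d$ is not $\Cub_d$-closed.
\end{proof}

\subsection*{Results for simple matrices}

For each row $i$ of a simple matrix, we record the positions at which its right entry occurs on the left:
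$$J_i=\{j\in\{1,\dots,m\}\mid x_{ij}=y_i\}.$$
Letting $\C$ range over the ten collections above, the next statement gives the twelve equivalent conditions of \cite[Theorem~2.3]{HJ}.

\begin{theorem}\label{theorem simple}
For a simple extended matrix~$M$, an integer $d\geqslant 2$ and a collection $\C$ with $\alg_\ast\subseteq\C\subseteq\lex$, the conditions below are equivalent:
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{simple implication} $M\Rightarrow_\C\Cub_d$.
\item\label{simple obstruction} There is no $d$-obstruction for~$M$.
\item\label{simple rows} $J_{i_1}\cap\dots\cap J_{i_d}=\varnothing$ for some $i_1,\dots,i_d\in\{1,\dots,n\}$, repetitions being allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{proposition pointed} gives \ref{simple implication}$\Rightarrow$\ref{simple obstruction}.

For \ref{simple obstruction}$\Rightarrow$\ref{simple rows}, suppose that any $d$ of the sets $J_i$ meet. In particular, any two of them do. We show that
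$$p(b_1,\dots,b_m)=\bigwedge_{i=1}^n\ \bigvee_{j\in J_i}b_j$$
defines a $d$-obstruction. Note that $p(b)=0$ exactly when $b$ vanishes on some~$J_i$. Give the variables values in $\{0,1\}$ by a function~$f$, and let $b=(f(x_{i1}),\dots,f(x_{im}))$. On~$J_i$, the tuple $b$ is constant with value~$f(y_i)$. If this value is~$0$, then $p(b)=0$. If it is~$1$, then $p(b)=1$, since every $J_{i'}$ meets~$J_i$. So the identities~(\ref{equ identities}) hold. Next, if $p(b^1)=\dots=p(b^d)=0$, then each $b^t$ vanishes on some~$J_{i_t}$. These $d$ sets have a common element~$j$, for which $(b^1_j,\dots,b^d_j)\notin R_d$. So $p$ preserves~$R_d$.

For \ref{simple rows}$\Rightarrow$\ref{simple implication}, consider a relation $T\rightarrowtail A^d$ in a finitely complete category with $M$-closed relations, and a homomorphism $\alpha\colon\two\to\bA(X)$. Let $R\rightarrowtail(A^d)^n$ be the inverse image of $T$ along
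$$(\pi_1\pi_{i_1},\dots,\pi_d\pi_{i_d})\colon(A^d)^n\to A^d,$$
where the $\pi$'s are product projections. For a variable~$x$, put $c_t(x)=0$ if $x=y_{i_t}$ and $c_t(x)=1$ otherwise, and let
$$f(x)=\big(\alpha(c_1(x)),\dots,\alpha(c_d(x))\big)\colon X\to A^d.$$
Then $f$ sends a column $(z_1,\dots,z_n)$ into $R(X)$ if and only if $\alpha$ sends the tuple $(c_1(z_{i_1}),\dots,c_d(z_{i_d}))$ into~$T(X)$. For the $j$-th left column, this tuple lies in~$R_d$, since $j\notin J_{i_t}$ for some~$t$. Thus $f$ sends all left columns, and hence also the right column, into~$R(X)$. For the right column, the tuple is $(0,\dots,0)$, which proves~(\ref{equ cube}).
\end{proof}

\subsection*{Results for general matrices}

We now regard the variables $x_1,\dots,x_l$ as the projections $\two^l\to\two$. The left part of the $i$-th row of $M$ becomes a homomorphism
$$\rho_i=(x_{i1},\dots,x_{im})\colon\two^l\to\two^m,$$
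and, for operations on $\{0,1\}$, the identities~(\ref{equ identities}) read $p_j\circ\rho_i=\overline{y_{ij}}$. We first solve these equations with values in a structure $\bA(Y)$ in place of~$\two$.

\begin{proposition}\label{proposition tables}
Let $T\rightarrowtail A^d$ be a relation in a regular category with $M$-closed relations, and let $\alpha\colon\two\to\bA(X)$ be a homomorphism. There exist a regular epimorphism $e\colon Y\to X$ and homomorphisms
$$u_1,\dots,u_{m'}\colon\two^m\to\bA(Y)\qquad\text{and}\qquad g(x_1),\dots,g(x_k)\colon\two^l\to\bA(Y)$$
such that $u_j\circ\rho_i=g(y_{ij})$ for all $i,j$, and $g(x_a)=e^\ast\circ\alpha\circ x_a$ for all $a\leqslant l$.
\end{proposition}

\begin{proof}
For $s\geqslant 0$, let $H_s\rightarrowtail A^{\{0,1\}^s}$ be the intersection of the inverse images of $T$ along the morphisms
$$(\pi_{b^1},\dots,\pi_{b^d})\colon A^{\{0,1\}^s}\to A^d,$$
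where $(b^1,\dots,b^d)$ runs through the finitely many related tuples of~$\two^s$. By construction, a morphism $Z\to H_s$ is the same thing as a homomorphism $\two^s\to\bA(Z)$, and we identify the two. Precomposing the morphism with some $e$ corresponds to postcomposing the homomorphism with~$e^\ast$. The function $u\mapsto u\circ\rho_i$ is natural in~$Z$, so it is induced by a morphism $r_i\colon H_m\to H_l$. Let $R$ be the image of $(r_1,\dots,r_n)$:
$$H_m\twoheadrightarrow R\rightarrowtail(H_l)^n.$$

We apply $(\ast)$ to this $n$-ary relation on~$H_l$, with $f(x_a)\colon X\to H_l$ given by the homomorphism $\alpha\circ x_a$. If $\pi_j\colon\two^m\to\two$ is the $j$-th projection, then
$$f(x_{ij})=\alpha\circ x_{ij}=(\alpha\circ\pi_j)\circ\rho_i\qquad\text{for all } i.$$
So $f$ sends the $j$-th left column to the image of $\alpha\circ\pi_j\colon X\to H_m$ under $(r_1,\dots,r_n)$, which lies in~$R(X)$. We obtain a regular epimorphism $e\colon Y\to X$ and morphisms $g(x_a)\colon Y\to H_l$, with $g(x_a)=e^\ast\circ\alpha\circ x_a$ for $a\leqslant l$, such that the right columns determine a morphism $Y\to R^{m'}$.

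Pull the regular epimorphism $(H_m)^{m'}\twoheadrightarrow R^{m'}$ back along this morphism. By~\ref{R1}, we may replace $Y$ by the pullback, and $e$ and the $g(x_a)$ by their composites with its projection to~$Y$. The $j$-th right column then lifts to a morphism $u_j\colon Y\to H_m$, which means that $u_j\circ\rho_i=g(y_{ij})$ for all~$i$.
\end{proof}

Taking $\C$ to be $\reg$, $\regessalg$ and $\alg$ in the next statement gives the four equivalent conditions of \cite[Theorem~2.7]{HJ}.

\begin{theorem}\label{theorem general}
For an extended matrix~$M$, an integer $d\geqslant 2$ and a collection $\C$ with $\alg_\ast\subseteq\C\subseteq\reg$, the conditions below are equivalent:
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{general implication} $M\Rightarrow_\C\Cub_d$.
\item\label{general obstruction} There is no $d$-obstruction for~$M$.
\end{enumerate}
\end{theorem}

\begin{proof}
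Proposition~\ref{proposition pointed} gives \ref{general implication}$\Rightarrow$\ref{general obstruction}. If \ref{general implication} fails, some regular category with $M$-closed relations contains a relation $T\rightarrowtail A^d$ admitting a homomorphism $\alpha\colon\two\to\bA(X)$ which violates~(\ref{equ cube}). Take $e$, the $u_j$ and $g$ from Proposition~\ref{proposition tables}, and put $\beta=e^\ast\circ\alpha$. By~\ref{R2},
$$(\beta(0),\dots,\beta(0))\notin T(Y).$$
This says precisely that the function $\chi\colon\bA(Y)\to\two$ sending $\beta(0)$ to $0$ and everything else to $1$ is a homomorphism. Since $(\beta(1),\dots,\beta(1))\in T(Y)$, we have $\beta(1)\neq\beta(0)$, so $\chi\circ\beta$ is the identity. Define homomorphisms
$$p_j=\chi\circ u_j\colon\two^m\to\two\qquad\text{and}\qquad q_{a-l}=\chi\circ g(x_a)\colon\two^l\to\two\quad(a>l).$$
Then $\chi\circ g(x_a)=\overline{x_a}$ for every~$a$: by definition if $a>l$, and because $\chi\circ\beta\circ x_a=x_a$ if $a\leqslant l$. Hence
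$$p_j\circ\rho_i=\chi\circ g(y_{ij})=\overline{y_{ij}}$$
for all $i$ and~$j$, and these operations form a $d$-obstruction for~$M$.
\end{proof}

For $d=2$, the two theorems yield the announced statement on the Mal'tsev property.

\begin{corollary}
Suppose that all varieties with $M$-closed relations, or just the pointed ones, are Mal'tsev. Then so are all regular categories with $M$-closed relations and, if $M$ is simple, all finitely complete categories with $M$-closed relations.
\end{corollary}

Finally, all $d$-obstructions live on the same set, so they can be superposed, as is done for joins of varieties in~\cite{Oprsal}. This recovers \cite[Theorem~2.6]{HJ}, which is the case of finitely many simple matrices and $\C=\lex$ below.

\begin{corollary}
Let $(M_\lambda)_{\lambda\in\Lambda}$ be a family of extended matrices indexed by a set. Let $\alg_\ast\subseteq\C\subseteq\reg$ or, if all the $M_\lambda$ are simple, let $\alg_\ast\subseteq\C\subseteq\lex$. If every member of $\C$ having $M_\lambda$-closed relations for all $\lambda$ has $\Cub_d$-closed relations, then $M_\lambda\Rightarrow_\C\Cub_d$ for some~$\lambda$.
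\end{corollary}

\begin{proof}
Otherwise, Theorem~\ref{theorem simple} or~\ref{theorem general} provides a $d$-obstruction for each~$M_\lambda$. Take the disjoint union of the operations and axioms of the varieties $\VV_{M_\lambda}$, and add a constant $c$ as in the proof of Proposition~\ref{proposition pointed}. This defines a pointed variety with $M_\lambda$-closed relations for all~$\lambda$. With $c=1$, the obstructions together make $\{0,1\}$ an algebra of this variety, on which $R_d$ is an internal relation that is not $\Cub_d$-closed. This contradicts the hypothesis.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGV} M.~Barr, P.~A.~Grillet and D.~H.~van Osdol, \emph{Exact categories and categories of sheaves}, Lecture Notes in Math.~236, Springer (1971).

\bibitem{BOP} L.~Barto, J.~Opr\v{s}al and M.~Pinsker, The wonderland of reflections, \emph{Israel J. Math.} 223 (2018), 363--398.

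\bibitem{BIMMVW} J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote and R.~Willard, Varieties with few subalgebras of powers, \emph{Trans. Amer. Math. Soc.} 362 (2010), 1445--1473.

\bibitem{BJ} D.~Bourn and Z.~Janelidze, Approximate Mal'tsev operations, \emph{Theory Appl. Categ.} 21 (2008), 152--171.

\bibitem{CPP} A.~Carboni, M.~C.~Pedicchio and N.~Pirovano, Internal graphs and internal groupoids in Mal'cev categories, \emph{Canad. Math. Soc. Conf. Proc.} 13 (1992), 97--109.

\bibitem{HJ} M.~Hoefnagel and P.-A.~Jacqmin, When a matrix condition implies the Mal'tsev property, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 66 (2025), no.~3. References are to the version arXiv:2208.09516.

\bibitem{HJ2} M.~Hoefnagel and P.-A.~Jacqmin, Partial algebras and implications of (weak) matrix properties, arXiv:2404.14166 (2024).

\bibitem{HJJ} M.~Hoefnagel, P.-A.~Jacqmin and Z.~Janelidze, The matrix taxonomy of finitely complete categories, \emph{Theory Appl. Categ.} 38 (2022), 737--790.

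\bibitem{Jacqmin} P.-A.~Jacqmin, Embedding theorems for Janelidze's matrix conditions, \emph{J. Pure Appl. Algebra} 224 (2020), 469--506.

\bibitem{J1} Z.~Janelidze, Closedness properties of internal relations I: A unified approach to Mal'tsev, unital and subtractive categories, \emph{Theory Appl. Categ.} 16 (2006), 236--261.

\bibitem{J2} Z.~Janelidze, Closedness properties of internal relations II: Bourn localization, \emph{Theory Appl. Categ.} 16 (2006), 262--282.

\bibitem{J5} Z.~Janelidze, Closedness properties of internal relations V: Linear Mal'tsev conditions, \emph{Algebra Universalis} 58 (2008), 105--117.

\bibitem{J6} Z.~Janelidze, Closedness properties of internal relations VI: Approximate operations, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 50 (2009), 298--319.

\bibitem{KS} K.~A.~Kearnes and \'A.~Szendrei, Cube term blockers without finiteness, \emph{Algebra Universalis} 78 (2017), 437--459.

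\bibitem{Oprsal} J.~Opr\v{s}al, Taylor's modularity conjecture and related problems for idempotent varieties, \emph{Order} 35 (2018), 433--460.

\end{thebibliography}

\end{document}
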